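\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage[margin=26mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S^{n-1}}
\newcommand{\bU}{\mathbf U}
\newcommand{\bV}{\mathbf V}
\newcommand{\bW}{\mathbf W}
\newcommand{\bB}{\mathbf B}
\newcommand{\bA}{\mathbf A}
\newcommand{\bF}{\mathbf F}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\ff}{\mathbf f}
\newcommand{\cR}{\mathcal R}
\newcommand{\cG}{\mathcal G}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
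\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\jp}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}

\title[Self-similar Navier--Stokes solutions with rough data]{Smooth forward self-similar Navier--Stokes solutions\\ with rough data in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Every $(-1)$-homogeneous divergence-free field of locally finite energy in $\R^5$ is shown to generate a forward self-similar Navier--Stokes solution that is smooth for $t>0$.
In $\R^n$, $n\ge5$, the same holds for data in $L^{n-3}(\Sp)$, for $L^2_\loc$ data whose radial component is bounded on $\Sp$, and for data in any critical Besov space $\dot B^{-1+n/q}_{q,\infty}$, $n<q<\infty$.
The proofs rest on a monotonicity formula for the energy and on a De Giorgi iteration for the modified Bernoulli function along selected spherical shells.
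Dimension five is a threshold for the energy class: a smooth self-similar solution with zero $L^2_\loc$ trace and locally finite dissipation vanishes if $n=5$, but need not vanish if $n\ge6$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

This paper concerns the Navier--Stokes system in $\R^n$,
\begin{equation}\label{eq:NS}
\partial_t\bu-\Delta\bu+(\bu\cdot\nabla)\bu+\nabla p=0,\qquad \dv\bu=0,
\end{equation}
and its forward self-similar solutions
\begin{equation}\label{eq:similarity}
\bu(t,x)=\frac1{\sqrt t}\,\bU\Big(\frac x{\sqrt t}\Big),\qquad p(t,x)=\frac1t\,\Pi\Big(\frac x{\sqrt t}\Big),\qquad t>0.
\end{equation}
For such pairs, \eqref{eq:NS} reduces to the profile system
\begin{equation}\label{eq:profile}
-\Delta\bU-\tfrac12y\cdot\nabla\bU-\tfrac12\bU+(\bU\cdot\nabla)\bU+\nabla\Pi=0,\qquad\dv\bU=0.
\end{equation}
By a \emph{datum} we mean a divergence-free, $(-1)$-homogeneous tempered distribution $\bu_0$ on $\R^n$. We ask which data are the initial traces of smooth solutions of the form \eqref{eq:similarity}.

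Small data in critical spaces are covered by fixed-point methods \cite{Barraza,CP,KT}.
For large data in $\R^3$, Jia and \v Sver\'ak \cite{JS} treated fields that are H\"older continuous on the sphere.
The regularity assumption was then removed: Bradshaw and Tsai \cite{BT17} reached $L^{3,\infty}$, Bradshaw and Tsai \cite{BT18} and Albritton and Barker \cite{AB} reached the critical Besov spaces, and Chae and Wolf \cite{CW} and Bradshaw and Tsai \cite{BT19} reached $L^2_\loc$.
For the planar problem see Albritton, Guillod, Korobkov, and Ren \cite{AGKR} and Gui, Liu, and Xie \cite{GLX}.

In higher dimensions the known large-data results require derivatives of the datum.
Lai, Miao, and Zheng \cite{LMZ} obtained weak profiles for $3\le n\le5$ and $\bu_0|_{\Sp}\in W^{1,\infty}$, and proved their smoothness for $n=4$.
Lai, Zhang, and Zheng \cite{LZZ} constructed smooth profiles for all $n\ge5$ when $\bu_0|_{\Sp}$ is smooth, and noted that $C^3$ suffices.
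Two obstacles stand between this theorem and rough data.
The cubic flux in the local energy balance is critical for $n=5$ and supercritical for $n\ge6$.
Moreover, smoothness is deduced from an upper bound for the modified Bernoulli function
\begin{equation}\label{eq:Phi}
\Phi:=\Pi+\tfrac12|\bU|^2-\tfrac12y\cdot\bU,
\end{equation}
whose values at infinity are $-\frac12y\cdot\bu_0$. For rough data these are unbounded, or are not even a function.

Our main result removes all differentiability assumptions.

\begin{theorem}\label{thm:main}
Let $n\ge5$, and let $\bu_0$ be a datum satisfying one of the following conditions:
\begin{enumerate}
\item[\textup{(a)}] $\bu_0|_{\Sp}\in L^{n-3}(\Sp)$;
\item[\textup{(b)}] $\bu_0\in L^2_\loc(\R^n)$ and $x\cdot\bu_0\in L^\infty(\R^n)$;
\item[\textup{(c)}] $\bu_0\in\dot B^{-1+n/q}_{q,\infty}(\R^n)$ for some $n<q<\infty$.
\end{enumerate}
Then \eqref{eq:profile} has a solution $(\bU,\Pi)\in C^\infty(\R^n)$ such that the velocity \eqref{eq:similarity} satisfies $\bu(t)\to\bu_0$ as $t\downarrow0$, strongly in $L^2_\loc(\R^n)$ in cases \textup{(a)} and \textup{(b)}, and in the sense of tempered distributions in case \textup{(c)}.

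In particular, the conclusion holds for every datum in $L^2_\loc(\R^5)$, and for every datum in $L^{n,\infty}(\R^n)$, $n\ge5$.
\end{theorem}

The last sentence follows from (a), because a datum belongs to $L^2_\loc$ or to $L^{n,\infty}$ exactly when its restriction to $\Sp$ belongs to $L^2$ or to $L^n$, respectively. In case (b) the estimates are explicit. We write $\cR\bF:=\sum_{i,j}\cR_i\cR_jF_{ij}$, where $\cR_i=\partial_i(-\Delta)^{-1/2}$.

\begin{theorem}\label{thm:radial}
In case \textup{(b)}, set $M:=\frac12\|x\cdot\bu_0\|_\infty$. The solution can be chosen so that $\Pi=\cR(\bU\otimes\bU)$,
\[
\sup_{t>0}\int_{B_1}|\bu(t)|^2\dd x\le C_n\Big(\int_{B_1}|\bu_0|^2\dd x+M+M^2\Big),
\qquad
\sup_{\R^n}\Phi=\operatorname*{ess\,sup}_{\R^n}\big(-\tfrac12x\cdot\bu_0\big).
\]
\end{theorem}

The next theorem shows that the energy class behaves differently above dimension five.

\begin{theorem}\label{thm:zero}
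Consider smooth solutions of \eqref{eq:profile} whose velocity \eqref{eq:similarity} satisfies
\begin{equation}\label{eq:zero}
\lim_{t\downarrow0}\|\bu(t)\|_{L^2(B_1)}=0,\qquad\int_0^1\!\!\int_{B_1}|\nabla\bu|^2\dd x\dd t<\infty.
\end{equation}
\begin{enumerate}
\item[\textup{(i)}] If $n=5$, every such solution has $\bU\equiv0$.
\item[\textup{(ii)}] If $n\ge6$, there is such a solution with $\bU\not\equiv0$ and with bounded $\Pi$.
\end{enumerate}
\end{theorem}

\begin{remark}
(1) The profiles in Theorem~\ref{thm:main} are limits of those of \cite{LZZ}. The bound $|\bU|\le C\jp y^{-1}$ and the $H^1_\loc$ trace proved there cannot persist in general, since they force $\bu_0|_{\Sp}\in L^\infty$ and $\bu_0\in H^1_\loc$. We do not claim a local energy inequality at $t=0$.

(2) For $n\ge6$, existence for \emph{every} $L^2_\loc$ datum remains open, and we do not know whether the exponent $n-3$ is optimal. Theorem~\ref{thm:zero}(ii) does not disprove existence. It shows that the five-dimensional a priori estimate, by which small data have small profiles, is false for general smooth profiles when $n\ge6$. The example grows linearly along an axis, and its energy enters from infinity.

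(3) Smoothness cannot in general be obtained from local regularity theory: for $n\ge8$, system \eqref{eq:profile} has an explicit unbounded $H^1_\loc$ solution (Remark~\ref{rem:singular}).
\end{remark}

We describe the arguments. With $\bV:=\bU-\frac12y$, every smooth profile satisfies
\begin{equation}\label{eq:bernoulli}
-\Delta\Phi+\bV\cdot\nabla\Phi=-\tfrac12\big|\nabla\bU-(\nabla\bU)^\top\big|^2\le0,\qquad\dv\bV=-\tfrac n2.
\end{equation}
This structure was used for backward profiles in \cite{NRS}, and for forward profiles in \cite{AGKR,LZZ}.
By the head-pressure theory of Frehse and R\r u\v zi\v cka \cite{FR94,FR98}, in the quantitative form of \cite{LY,LZZ}, a family of profiles is compact once its energy and pressure are locally bounded and $\Phi$ is locally bounded above. Our task is to prove these bounds from weak norms of the datum.

In case (b) the maximum principle bounds $\Phi$, and the difficulty is the energy. We combine the radial pressure identity with the inequality satisfied by $\max\{\Phi,-M\}$. The result is a monotonicity formula with no cubic term.

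In cases (a) and (c) we write $\bU=\bB+\bW$ with a small background $\bB$, and propagate the two bounds
\[
\int_{B_R}\big(|\bW|^2+|\nabla\bW|^2\big)\ll R^3,\qquad\sup_{B_R}\Phi\le R^2
\]
from infinity towards the origin. Together they give a Morrey bound for $\bU$ on most shells of unit thickness. On those shells the cubic flux is harmless, and a De Giorgi iteration for \eqref{eq:bernoulli} needs no information on the other shells. Selecting favorable spheres in such an iteration is an idea from the linear theory \cite{BS,AD}. For $n=5$ the energy bound is critical, and we close it with the div--curl lemma, which is also applied to the pressure in \cite{AGKR}. The backgrounds come from a splitting in the spirit of Calder\'on \cite{Calderon}, combined with the scaling-defect identity of \cite{LZZ}.

Finally, the example in Theorem~\ref{thm:zero}(ii) is a stagnation-point flow, linear in one coordinate (see \cite{OZ} for such reductions). It is found by shooting, in analogy with the Haraux--Weissler solution \cite{HW} of the semilinear heat equation.

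Section~\ref{sec:compact} contains the compactness argument. Section~\ref{sec:mono} treats case (b) and Theorem~\ref{thm:radial}. Section~\ref{sec:inward} develops the inward propagation, and Section~\ref{sec:existence} applies it to cases (a) and (c). Theorem~\ref{thm:zero} is proved in Section~\ref{sec:zero}. Appendix~\ref{app} supplies the mild-solution estimates and the splittings.

\subsection*{Notation}
Throughout, $n\ge5$, $B_r(z)$ is an open ball, $B_r=B_r(0)$, $\jp y=(1+|y|^2)^{1/2}$, and $\ff_\lambda(x)=\lambda\ff(\lambda x)$. We write $L^s(\mu)$ for $L^s(\R^n,\mu\dd x)$, $\mathbb P$ for the Leray projection, and
\[
\|\ff\|_{L^{2,n-2}(D)}^2:=\sup_{z\in D,\ 0<\rho\le\operatorname{diam}D}\rho^{2-n}\int_{D\cap B_\rho(z)}|\ff|^2.
\]
For a test function $\chi$ one has $|\cR_i\cR_j\chi|\le C\jp y^{-n}$ and $|\nabla\cR_i\cR_j\chi|\le C\jp y^{-n-1}$. Thus $\cR\bF$ is defined by duality for $\bF\in L^1(\jp y^{-n})$, and $\nabla\cR\bF$ also for $\bF\in L^\infty$. The operator $\cR$ is bounded on $L^s$ for $1<s<\infty$, is of weak type $(1,1)$, and satisfies
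\begin{equation}\label{eq:far}
|\cR\bF(y)|\le C\int|\bF(z)|\,|y-z|^{-n}\dd z,\qquad y\notin\operatorname{supp}\bF.
\end{equation}
By scaling, $\bu(t)\to\bu_0$ in $L^2(B_1)$ implies the same convergence in $L^2_\loc$.

\section{Approximation and compactness}\label{sec:compact}

We start from the following result, contained in \cite[Theorems 1.1, 1.2 and Lemma A.2]{LZZ}.

\begin{theorem}[Lai--Zhang--Zheng]\label{thm:LZZ}
For every datum $\bu_0$ that is smooth on $\Sp$, system \eqref{eq:profile} has a smooth solution such that:
\begin{enumerate}
\item[\textup{(i)}] $|\bU|\le C\jp y^{-1}$, $|\bU-\bu_0|\le C|y|^{-3}$ for $|y|\ge1$, $\Pi=\cR(\bU\otimes\bU)\in L^n(\R^n)$, and $\sup\Phi<\infty$;
\item[\textup{(ii)}] $\bU-\bv(1)\in H^1(\R^n)$, where $\bv$ is a bounded mild solution of \eqref{eq:NS} on $[0,1]$, $\bv(0)$ is smooth and equals $\bu_0$ outside a ball, and $|\nabla\bv(1)|\le C\jp y^{-2}$.
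\end{enumerate}
\end{theorem}

We call these solutions \emph{decaying profiles}. The constants in Theorem~\ref{thm:LZZ} will only be used qualitatively. We also use \cite[Lemmas B.1, B.2 and Proposition B.3]{LZZ}, which go back to \cite{FR94,FR98,Ledoux,LY}, in the following form.

\begin{lemma}\label{lem:tools}
Let all functions below be smooth.
\begin{enumerate}
\item[\textup{(i)}] If $-\Delta\pi=\sum\partial_i\partial_j(v_iv_j)$ in $\R^n$ and $\varpi=\pi+\frac12|\bv|^2$, then for $0<\rho\le s$,
\[
\rho^{2-n}\int_{B_\rho(z)}|\bv|^2\le C_ns^2\sup_{B_{2s}(z)}\varpi_++C_ns^{2-n}\int_{B_{2s}(z)}\big(|\varpi|+|\bv|^2\big).
\]
\item[\textup{(ii)}] If $D'\subset D$ are concentric balls of radii $r-h$ and $r$, then
\[
\|\ff\|_{L^4(D')}^4\le C_n(r/h)^{n-2}\|\ff\|^2_{L^{2,n-2}(D)}\int_D\big(|\nabla\ff|^2+h^{-2}|\ff|^2\big).
\]
\item[\textup{(iii)}] If $(\bv,\pi)$ solves the unforced stationary Navier--Stokes system in $B_2\subset\R^m$, $m\ge5$, with $\pi+\frac12|\bv|^2\le K$ and $\|\bv\|_{H^1(B_2)}+\|\pi\|_{L^1(B_2)}\le K$, then $\|\bv\|_{C^j(B_1)}\le C_{m,j,K}$ for every $j$.
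\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:morrey}
Every smooth solution of \eqref{eq:profile} satisfies, for $z\in\R^n$ and $0<\rho\le s$,
\[
\rho^{2-n}\int_{B_\rho(z)}|\bU|^2\le C_ns^2\Big(\sup_{B_{2s}(z)}\Phi_++|z|^2+s^2\Big)+C_ns^{2-n}\int_{B_{2s}(z)}\big(|\bU|^2+|\Pi|\big).
\]
\end{lemma}

\begin{proof}
The divergence of \eqref{eq:profile} is $-\Delta\Pi=\sum\partial_i\partial_j(U_iU_j)$. Since $\sum\partial_i\partial_j(U_iy_j)=0$ and $\sum\partial_i\partial_j(y_iy_j)=n(n+1)$, Lemma~\ref{lem:tools}(i) applies to $\bv=\bV$ and $\pi=\Pi-\frac{n+1}8|y|^2$. For this pair $\varpi=\Phi-\frac n8|y|^2\le\Phi$, and $|\varpi|+|\bv|^2\le C(|\Pi|+|\bU|^2+|y|^2)$.
\end{proof}

\begin{proposition}\label{prop:compact}
Let $(\bU_k,\Pi_k)$ be smooth solutions of \eqref{eq:profile} such that, for every $R>0$,
\[
\sup_k\Big(\sup_{B_R}(\Phi_k)_++\int_{B_R}\big(|\bU_k|^2+|\Pi_k|\big)\Big)<\infty.
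\]
Then a subsequence converges in $C^\infty_\loc(\R^n)$ to a solution of \eqref{eq:profile}.
\end{proposition}

\begin{proof}
Fix $R\ge1$ and omit $k$; the constants are independent of $k$. Lemma~\ref{lem:morrey} bounds $\bU$ in $L^{2,n-2}(B_{R+1})$. Let $R\le r_1<r_2\le R+1$, $h=(r_2-r_1)/3$, and $D_j=B_{r_1+jh}$. The function $\Pi-\cR(\mathbf 1_{D_2}\bU\otimes\bU)$ is harmonic in $D_2$, so
$\|\Pi\|_{L^2(D_1)}\le Ch^{-n}(1+\|\bU\|_{L^4(D_2)}^2)$.
Test \eqref{eq:profile} with $\eta\bU$, where $\eta$ is a cutoff between $D_0$ and $D_1$, and apply Lemma~\ref{lem:tools}(ii):
\begin{align*}
\|\nabla\bU\|_{L^2(D_0)}^2&\le Ch^{-2}\big(1+\|\Pi\|_{L^2(D_1)}+\|\bU\|^2_{L^4(D_1)}\big)\\
&\le Ch^{-2-3n/2}\big(1+\|\nabla\bU\|_{L^2(D_3)}\big)\le\tfrac12\|\nabla\bU\|_{L^2(D_3)}^2+Ch^{-4-3n}.
\end{align*}
The standard iteration over radii \cite[Chapter V, Lemma 3.1]{Giaquinta} bounds $\|\nabla\bU\|_{L^2(B_R)}$.

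As observed in \cite{LZZ}, the velocity $(\bV,\frac n2y_{n+1})$ and the pressure $\Pi-\frac18|y|^2-\frac{n^2}8y_{n+1}^2$ solve the stationary Navier--Stokes system in $\R^{n+1}$, with head pressure $\Phi$. Lemma~\ref{lem:tools}(iii) therefore bounds all derivatives of $\bU$ locally. The equation and the $L^1$ bound do the same for $\Pi$, and the Arzel\`a--Ascoli theorem applies.
\end{proof}

To approximate a datum, take a smooth nonnegative approximate identity $\kappa_k$ on $SO(n)$ and set
\[
T_k\ff(x):=\int_{SO(n)}O^\top\ff(Ox)\,\kappa_k(O)\dd O,\qquad\bu_0^k:=T_k\bu_0.
\]
The operator $T_k$ commutes with dilations and with $e^{t\Delta}$, preserves divergence-free fields, and does not increase radially weighted $L^s$ norms. Angular derivatives can be moved onto $\kappa_k$, so $\bu_0^k$ is a datum that is smooth on $\Sp$. It converges to $\bu_0$ as a tempered distribution, and in $L^2_\loc$ if $\bu_0\in L^2_\loc$. Constant upper and lower bounds for $x\cdot\bu_0$ pass to $x\cdot\bu_0^k$. From now on, $(\bU_k,\Pi_k)$ denotes a decaying profile with datum $\bu_0^k$.

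\section{A monotonicity formula for the energy}\label{sec:mono}

In this section $\xi:=y\cdot\bU$ and $\{g\}(r):=\int_{\Sp}g(r\omega)\dd\omega$. For $M>0$ put $\Psi:=\max\{\Phi,-M\}$, $\Theta:=\Psi-\Phi\ge0$, and
\[
\cE(r):=r^{2-n}\int_{B_r}\big(\tfrac12|\bU|^2+\Theta\big)\dd y+2\{\Psi\}(r).
\]
By \eqref{eq:bernoulli}, every convex nondecreasing $\theta\in C^2(\R)$ satisfies
\begin{equation}\label{eq:sub}
-\Delta\theta(\Phi)+\dv\big(\theta(\Phi)\bV\big)+\tfrac n2\theta(\Phi)\le0.
\end{equation}

\begin{lemma}\label{lem:mono}
For every smooth solution of \eqref{eq:profile} and $0<r_1<r_2$,
\[
\cE(r_2)-\cE(r_1)\ge\int_{B_{r_2}\setminus B_{r_1}}\frac{\xi(\xi+2\Psi)}{|y|^n}\dd y.
\]
\end{lemma}

\begin{proof}
By uniform approximation, we may replace $\Psi$ by $\theta(\Phi)$, where $\theta$ is smooth, convex, nondecreasing, and $\theta(s)\ge s$. The field $\nabla\Pi+\dv(\bU\otimes\bU)$ is divergence-free and has no flux through spheres. Hence its scalar product with $y$ has zero integral over $B_r$, that is,
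\[
r^n\{\Pi\}+r^{n-2}\{\xi^2\}=\int_{B_r}\big(n\Pi+|\bU|^2\big).
\]
Since $\{\xi\}=0$, we may replace $\Pi$ here by $\Psi-\Theta-\frac12|\bU|^2$. Rearranging gives
\[
r^{n-1}\frac{\mathrm d}{\mathrm dr}\Big[r^{2-n}\int_{B_r}\big(\tfrac12|\bU|^2+\Theta\big)\Big]
=r^{n-2}\{\xi^2\}+r^n\{\Psi\}-n\int_{B_r}\Psi+2\int_{B_r}\Theta.
\]
Integration of \eqref{eq:sub} over $B_r$ yields
\[
r^n\{\Psi\}-n\int_{B_r}\Psi\ge2r^{n-2}\{\xi\Psi\}-2r^{n-1}\{\Psi\}'.
\]
Thus $r\cE'(r)\ge\{\xi(\xi+2\Psi)\}(r)$.
\end{proof}

\begin{proposition}\label{prop:radial}
Let $(\bU,\Pi)$ be a decaying profile with datum $\bu_0$. Put $\phi_0=-\frac12y\cdot\bu_0$ and $E=\int_{B_1}|\bu_0|^2$, let $M>\|\phi_0\|_\infty$, and set $K=E+M+M^2$. Then $\Phi\le\sup\phi_0$, and
\begin{align}
r^{2-n}\int_{B_r}|\bU|^2&\le C_nK&&(r>0),\label{eq:energyb}\\
\cE(r)&\le\tfrac12E+C_nM^{3/2}K^{1/2}r^{-1}&&(r\ge\sqrt M),\label{eq:Eb}\\
r^{2-n}\int_{B_r}|\Pi|&\le C_n(K+r^4)&&(r\ge\sqrt M).\label{eq:Pib}
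\end{align}
\end{proposition}

\begin{proof}
\emph{Step 1.} Theorem~\ref{thm:LZZ}(i) gives $\Phi-\phi_0\in L^n(\R^n)$. Thus $h:=(\Phi-\sup\phi_0)_+^n$ is integrable, and it satisfies \eqref{eq:sub}. Testing with a cutoff between $B_\ell$ and $B_{2\ell}$ gives $\int_{B_\ell}h\le C\int_{|y|\ge\ell}h\to0$ as $\ell\to\infty$. Hence $\Phi\le\sup\phi_0$, and $|\Psi|\le M$.

Because $M>\|\phi_0\|_\infty$, we have $\Theta\le C|\Phi-\phi_0|^n\in L^1$ and $|\Psi-\phi_0|\le|\Phi-\phi_0|$. Moreover $\{\phi_0\}=0$ and $r^{2-n}\int_{B_r}|\bU|^2\to E$. Therefore $\cE(r)\to E/2$ along some sequence $r\to\infty$.

\emph{Step 2.} Let $H=\Pi+\frac12|\bU|^2$, so that $\xi+2\Phi=2H$. We claim that
\begin{equation}\label{eq:Z}
\xi(\xi+2\Psi)\ge-\min\{M^2,4M|H|\}\ge-2M^{3/2}|H|^{1/2}.
\end{equation}
The left side is at least $-\Psi^2\ge-M^2$. Suppose it is negative; then $|\xi|<2M$. If $\Psi=\Phi$, it equals $2\xi H$. Otherwise $\Psi=-M>\Phi$, so $\xi>0$ and it exceeds $2\xi H$. This proves \eqref{eq:Z}.

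Let $N=\sup_{r\ge\sqrt M}r^{2-n}\int_{B_r}|\bU|^2<\infty$ and $\rho\ge\sqrt M$. Split $\bU\otimes\bU$ at $|y|=4\rho$. The weak $(1,1)$ bound for the inner part and \eqref{eq:far} for the outer part give
\[
\rho^{-n}\int_{B_{2\rho}}|H|^{1/2}\le C_nN^{1/2}\rho^{-1}.
\]
Summing over $\rho=2^jr$ and using Lemma~\ref{lem:mono}, Step 1, and \eqref{eq:Z}, we obtain
\[
\cE(r)\le\tfrac12E+C_nM^{3/2}N^{1/2}r^{-1}\qquad(r\ge\sqrt M).
\]
Hence $N\le E+C_nM+C_nMN^{1/2}$, so $N\le C_nK$. This proves \eqref{eq:Eb}, and also $r^{2-n}\int_{B_r}\Theta\le C_nK$ for $r\ge\sqrt M$. Since $|\Pi|\le M+\Theta+|\bU|^2+|y|^2$, \eqref{eq:Pib} follows. Lemma~\ref{lem:morrey} with $z=0$ and $s=\sqrt M$ extends \eqref{eq:energyb} to $r<\sqrt M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(b)} and Theorem~\ref{thm:radial}]
Proposition~\ref{prop:radial} applies to every $(\bU_k,\Pi_k)$, with any $M>\frac12\|x\cdot\bu_0\|_\infty$. By Proposition~\ref{prop:compact}, a subsequence converges to a smooth solution $(\bU,\Pi)$. The bound \eqref{eq:energyb} and the upper bound for $\Phi$ pass to the limit, and we may let $M$ decrease to $\frac12\|x\cdot\bu_0\|_\infty$ in \eqref{eq:energyb}. By \eqref{eq:energyb}, $\bU_k\otimes\bU_k\to\bU\otimes\bU$ in $L^1(\jp y^{-n})$, so $\Pi=\cR(\bU\otimes\bU)$.

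Now fix $M$, and let $(\bu_k,p_k)$ be given by \eqref{eq:similarity}. By \eqref{eq:energyb}, $\bu_k(t)$ is bounded in $L^2(\jp x^{-n})$ uniformly in $k$ and $t$, and hence $p_k(t)$ is bounded in the sense of distributions. Since $\bu_k(t)\to\bu_0^k$ in $L^2_\loc$, equation \eqref{eq:NS} gives $|\int(\bu_k(t)-\bu_0^k)\cdot\varphi|\le C_\varphi t$ for each test field $\varphi$. Consequently $\bu(t)\rightharpoonup\bu_0$ weakly in $L^2_\loc$.

Choose a radial function $0\le\chi\in C_c^\infty(B_2\setminus\overline{B_1})$, $\chi\not\equiv0$, and put $\psi(z)=\int_{|x|>|z|}\chi(x)|x|^{2-n}\dd x$. Then $\psi\ge0$ is supported in $B_2$ and is a positive constant on $B_1$. Apply \eqref{eq:Eb} at $r=|x|/\sqrt t$, use $\{\Psi_k\}\ge\{\Phi_k\}\ge\{\Pi_k\}$, and integrate against $\chi(x)$. For small $t$ this gives
\[
\int\psi\big(|\bu_k(t)|^2-|\bu_0^k|^2\big)\le-4|\Sp|\,t\int\chi\,p_k(t)+C\sqrt t\le C\sqrt t.
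\]
Letting $k\to\infty$ and then $t\downarrow0$ upgrades the weak convergence to strong convergence in $L^2(B_1)$. Finally, $\Phi(x/\sqrt t)=t(p+\frac12|\bu|^2)-\frac12x\cdot\bu$ tends to $-\frac12x\cdot\bu_0$ in distributions. This gives the lower bound for $\sup\Phi$.
\end{proof}

\section{Inward propagation of the energy and Bernoulli bounds}\label{sec:inward}

Let $(\bU,\Pi)$ be a smooth solution of \eqref{eq:profile}. Given a smooth pair $(\bB,\Pi_B)$ with $\dv\bB=0$, write $\bW=\bU-\bB$ and
\[
J(r):=\int_{B_r}|\bW|^2,\qquad G(r):=\int_{B_r}|\nabla\bW|^2,\qquad I:=J+\frac4{n-2}G.
\]
We call $(\bB,\Pi_B)$ a \emph{background} for $(\bU,\Pi)$ if $|\bB|\le1$, $|\Pi_B(y)|\le|y|$, $I(r)=O(r^3)$ as $r\to\infty$, and
\begin{equation}\label{eq:split}
\Pi=\Pi_B+Q_1+Q_2,\qquad Q_1:=\cR(\bB\otimes\bW+\bW\otimes\bB),\quad Q_2:=\cR(\bW\otimes\bW).
\end{equation}
Its \emph{residual} $\ff$ is minus the left side of the first equation of \eqref{eq:profile}, evaluated at $(\bB,\Pi_B)$. Thus
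\begin{equation}\label{eq:W}
-\Delta\bW-\tfrac12y\cdot\nabla\bW-\tfrac12\bW+(\bU\cdot\nabla)\bW+(\bW\cdot\nabla)\bB+\nabla(Q_1+Q_2)=\ff.
\end{equation}
Throughout this section a background is given, and constants depend only on $n$. Multiplying \eqref{eq:W} by $4\bW$ and integrating over $B_r$, we find
\begin{equation}\label{eq:energy}
(n-2)I(r)\le rJ'(r)+F_1(r)+F_2(r)+F_3(r),
\end{equation}
where
\begin{gather*}
F_1:=6\int_{\partial B_r}\big(|\bW|^2+|\nabla\bW|^2+Q_1^2\big),\qquad
F_2:=4\int_{\partial B_r}\big(|\bW|^2+|Q_2|\big)|\bW|,\\
F_3:=4\int_{B_r}\big(|\ff||\bW|+|\nabla\bB||\bW|^2\big).
\end{gather*}
Splitting $\bW$ at $|y|=2r$, and using the $L^2$ bound for $\cR$ together with \eqref{eq:far}, we also have
\begin{equation}\label{eq:Q1}
J(\rho)\le\delta\rho^3\ \text{ for all }\rho\ge2r\qquad\Longrightarrow\qquad\int_{B_r}Q_1^2\le C\delta r^3.
\end{equation}

\subsection{Good shells}

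Let $0<\delta\le\frac12$, $\eps:=\delta^{1/2}$, and $R\ge100/\delta$. In this subsection and the next we assume
\begin{equation}\label{eq:boot}
I(\rho)\le\delta\rho^3\quad\text{for all }\rho\ge2R,\qquad\Phi\le16R^2\quad\text{in }B_{4R}.
\end{equation}
Put $\Sigma_a(r):=\{y:||y|-r|<a\}$, and define
\[
e(r):=\int_{B_{8R}}\frac{|\bW|^2+|\nabla\bW|^2+Q_1^2}{\jp{|z|-r}^2}\dd z,\qquad\cG:=\{r\in[R,2R]:e(r)\le\eps R^2\}.
\]
Let $\{r_j\}$ be a maximal $1$-separated subset of $\cG$, so that the intervals $(r_j-1,r_j+1)$ cover $\cG$. By \eqref{eq:Q1} and \eqref{eq:boot},
\begin{equation}\label{eq:bad}
\int_\R e(r)\dd r+\sum_je(r_j)\le C\delta R^3,\qquad\text{and hence}\qquad\big|[R,2R]\setminus\cG\big|\le C\eps R.
\end{equation}

\begin{lemma}\label{lem:good}
Assume \eqref{eq:boot}, let $r\in\cG$, and write $\Sigma_a=\Sigma_a(r)$. Then
\begin{gather}
\int_{B_\rho(z)}\big(|\bU|^2+|\bW|^2\big)\le C\eps^{2/n}R^2\rho^{n-2}\qquad(z\in\Sigma_6,\ 0<\rho\le1),\label{eq:g1}\\
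\big|\Sigma_1\cap\{\Phi>\tfrac12R^2\}\big|\le C\eps,\label{eq:g2}\\
\int_{r-1}^{r+1}F_2(\rho)\dd\rho\le C\eps^{1/n}R\,e(r)+C\delta R.\label{eq:g3}
\end{gather}
\end{lemma}

\begin{proof}
For $a\in\{1,8\}$ write $Q_2=N_a+S_a$, where $N_a=\cR(\mathbf 1_{\Sigma_{a+1}}\bW\otimes\bW)$. Since $|\Sigma_a\cap B_\rho(z)|\le C\rho^{n-1}$ for all balls, every $z\notin\Sigma_{a+1}$ satisfies
\[
\big\||\cdot-z|^{-n}\big\|_{L^2(\Sigma_a)}\le C\jp{|z|-r}^{-(n+1)/2}.
\]
We use this in \eqref{eq:far}, with Minkowski's inequality, for $|z|<8R$. The region $|z|\ge8R$ contributes at most $C\delta R^{3-n}$ pointwise on $\Sigma_a$, and $|\Sigma_a|\le CR^{n-1}$. Estimating $N_8$ by Sobolev's inequality, we get
\begin{equation}\label{eq:NS8}
\|S_a\|_{L^2(\Sigma_a)}\le Ce(r)+C\delta R,\qquad\|N_8\|_{n/(n-2)}\le C\|\bW\|_{H^1(\Sigma_{10})}^2\le Ce(r).
\end{equation}

As $e(r)\le\eps R^2$ and $R\le\eps R^2$, it follows from \eqref{eq:split} that $\int_{B_2(z)}(|\bU|^2+|\Pi|)\le C\eps R^2$ for $z\in\Sigma_6$. This gives \eqref{eq:g1} directly for $\eps^{1/n}\le\rho\le1$. For smaller $\rho$, apply Lemma~\ref{lem:morrey} with $s=\eps^{1/n}$.

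On $\Sigma_1$ we have $\Phi\le\frac14R^2+6|\bW|^2+|Q_1|+|N_8|+|S_8|$. Chebyshev's inequality and \eqref{eq:NS8} give \eqref{eq:g2}.

Finally, cover $\Sigma_2$ by balls of radius $\frac14$ centered in $\Sigma_2$ whose doubles have bounded overlap. Lemma~\ref{lem:tools}(ii) and \eqref{eq:g1} yield $\|\bW\|_{L^4(\Sigma_2)}^4\le C\eps^{2/n}R^2e(r)$. By the $L^2$ bound for $N_1$ and \eqref{eq:NS8},
\[
\big\||\bW|^2+|Q_2|\big\|_{L^2(\Sigma_1)}\le C\eps^{1/n}R\,e(r)^{1/2}+C\delta R.
\]
Multiply by $\|\bW\|_{L^2(\Sigma_1)}\le Ce(r)^{1/2}$ and use $e^{1/2}\le e+1$ to obtain \eqref{eq:g3}.
\end{proof}

\subsection{A quadratic barrier for the Bernoulli function}

\begin{proposition}\label{prop:barrier}
If $\delta$ is small enough, depending only on $n$, then \eqref{eq:boot} implies $\Phi\le R^2$ in $B_R$.
\end{proposition}

\begin{proof}
\emph{Step 1.} Let $m=\frac{2(n-1)}{n-2}>2$ and
\[
\Lambda_g(r):=\int_{\partial B_r}\big(R^{-1}|\bV||g|^m+|g|^{m-1}|\nabla g|\big).
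\]
For $r\in\cG$, the measure $\nu=R^{-1}|\bV|\mathbf 1_{\Sigma_1(r)}\dd y$ satisfies $\nu(B_\rho(z))\le C\rho^{n-1}$ for all balls. For $\rho\le1$ this follows from \eqref{eq:g1}. For $\rho>1$, cover $\Sigma_1(r)\cap B_\rho(z)$ by $C\rho^{n-1}$ unit balls. By the Meyers--Ziemer theorem \cite{MZ}, this growth condition implies $\int|h|\dd\nu\le C\|\nabla h\|_1$ for $h\in W^{1,1}(\R^n)$. Take $h=\zeta|g|^m$, with $\zeta$ a cutoff between $\Sigma_1(r)$ and $\Sigma_2(r)$. Since $2(m-1)=2n/(n-2)$, H\"older's and Sobolev's inequalities give
\[
\int_{r-1}^{r+1}\Lambda_g(\rho)\dd\rho\le C\|g\|_{H^1(\Sigma_3(r))}^m.
\]
Raise this to the power $2/m$, use H\"older's inequality in $\rho$, and sum over $r=r_j$. Functions in $H^1(B_s)$ extend to $H^1(\R^n)$ with a bound independent of $s\ge1$, so
\begin{equation}\label{eq:trace}
\int_{\cG\cap(0,s)}\Lambda_g(r)^{2/m}\dd r\le C\|g\|_{H^1(B_s)}^2\qquad(s\ge1).
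\end{equation}

\emph{Step 2.} For $i\ge0$ put $g_i=(R^{-2}\Phi-1+2^{-i-1})_+$. The field $g_i\nabla g_i$ is locally Lipschitz, and \eqref{eq:bernoulli} gives almost everywhere
\begin{equation}\label{eq:cacc}
|\nabla g_i|^2+\tfrac n4g_i^2\le\dv\big(g_i\nabla g_i-\tfrac12g_i^2\bV\big).
\end{equation}
By \eqref{eq:bad} we may assume $|[R,2R]\setminus\cG|\le R/10$. Choose $s_0\in\cG$ with $s_0\ge\frac74R$, and then $s_0>s_1>\dots>R$ with $|\cG\cap(s_{i+1},s_i)|=2^{-i-2}R$. Set $Y_i=R^{-1}\|g_i\|_{H^1(B_{s_i})}^2$.

Test \eqref{eq:cacc} for $i=0$ with the square of a cutoff between $B_{s_0}$ and $B_{s_0+1}$. Using $g_0\le16$, \eqref{eq:g2}, and $e(s_0)\le\eps R^2$, we obtain
\[
Y_0\le\frac CR\int_{\Sigma_1(s_0)\cap\{g_0>0\}}\big(R+|\bW|\big)\le C\eps.
\]
Where $g_{i+1}>0$ we have $g_i\ge2^{-i-2}$ and $\nabla g_{i+1}=\nabla g_i$. Integrating \eqref{eq:cacc} for $g_{i+1}$ over $B_r$ therefore gives
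\[
Y_{i+1}\le2^{(i+2)(m-2)}\Lambda_{g_i}(r)\qquad\text{for a.e. }r\in(s_{i+1},s_i).
\]
Raise this to the power $2/m$ and average over $\cG\cap(s_{i+1},s_i)$. By \eqref{eq:trace}, $Y_{i+1}\le C^{i+1}Y_i^{m/2}$. As $m/2>1$, we have $Y_i\to0$ if $\eps$ is small. Hence $(R^{-2}\Phi-1)_+=0$ in $B_R$.
\end{proof}

\subsection{Closing the energy estimate}

\begin{proposition}\label{prop:inward}
There is $\delta_0=\delta_0(n)\in(0,\frac12]$ with the following property. Suppose that $\sup\Phi<\infty$, that $R_0\ge100/\delta_0$, and that one of the following holds:
\begin{enumerate}
\item[\textup{(i)}] $I(\rho)\le\delta_0\rho^3$ for all $\rho\ge R_0$;
\item[\textup{(ii)}] $n\ge6$, $I(\rho)=o(\rho^3)$ as $\rho\to\infty$, $\|\nabla\bB\|_\infty\le\delta_0$, and $\int_{B_\rho}|\ff|^2\le\delta_0^3\rho^3$ for all $\rho\ge R_0$.
\end{enumerate}
Then for all $R\ge R_0$,
\begin{equation}\label{eq:inward}
I(R)\le\delta_0R^3,\qquad\sup_{B_R}\Phi\le R^2,
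\end{equation}
and $\int_{B_R}(|\bU|^2+|\Pi|)\le C(n,R)$.
\end{proposition}

\begin{proof}
Write $\delta=\delta_0$. Both bounds in \eqref{eq:inward} hold for large $R$. By downward induction over dyadic ranges, it suffices to prove them at a radius $R\ge R_0$ assuming them at all radii $\ge2R$. Then \eqref{eq:boot} holds, and Proposition~\ref{prop:barrier} gives the second bound. It remains to prove the first in case (ii).

Let $\mu(r)=\exp\big(-(n-2)\int_{\cG\cap[R,r]}\rho^{-1}\dd\rho\big)$. By \eqref{eq:energy} and $0\le J'\le I'$,
\[
(\mu I)'\ge-\mathbf 1_\cG\,r^{-1}(F_1+F_2+F_3)\quad\text{a.e. in }[R,2R].
\]
By \eqref{eq:bad}, $\mu(2R)\le2^{2-n}\exp(C\eps)$. The hypotheses and \eqref{eq:Q1} give $\int_R^{2R}r^{-1}(F_1+F_3)\le C\delta^2R^3$. Summing \eqref{eq:g3} over the $r_j$ gives $\int_\cG r^{-1}F_2\le C\eps^{1/n}\delta R^3$. Therefore
\[
I(R)\le\big(2^{5-n}\exp(C\eps)+C\eps^{1/n}\big)\delta R^3\le\delta R^3
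\]
for small $\delta$, because $n\ge6$. The last assertion follows from \eqref{eq:split} and \eqref{eq:Q1}, after splitting $Q_2$ at $|y|=2R$ and using Sobolev's inequality and \eqref{eq:far}.
\end{proof}

For $n=5$ the factor $2^{5-n}$ gives no gain, and the cubic flux has to be absorbed by the dissipation.

\begin{proposition}\label{prop:five}
Let $n=5$. There are absolute constants $\delta_1,c_1\in(0,1)$ with the following property. Suppose $0<\delta\le\delta_1$ and
\begin{gather*}
\int_1^\infty r^{-4}G(r)\dd r<\infty,\qquad\limsup_{r\to\infty}r^{-3}J(r)\le\frac\delta8,\\
|\nabla\bB(y)|\le\frac{c_1L^2}{(L+|y|)^2},\qquad\|\ff\|_2^2\le c_1^2\delta R_0^3
\end{gather*}
for some $L\ge1$ and $R_0\ge\max\{L,1/c_1\}$. Then $I(R)\le\delta R^3$ for all $R\ge R_0$.
\end{proposition}

\begin{proof}
Put $X(R)=\int_R^\infty r^{-4}G\dd r\ge\frac13R^{-3}G(R)$. The conclusion holds for large $R$. By continuity, it suffices to show that $I(R)\le\frac12\delta R^3$ whenever $R\ge R_0$ and $I(\rho)\le\delta\rho^3$ for all $\rho\ge R$.

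\emph{Step 1.} Let $d(r)=\||\bW|^2+|Q_2|\|_{L^2(\partial B_r)}$. We claim that
\begin{equation}\label{eq:d}
\int_\rho^{2\rho}d(r)\dd r\le CG(4\rho)+C\delta\rho\qquad(\rho\ge R).
\end{equation}
Set $\bw=\bW(\rho\,\cdot)$ and $A=\|\bw\|_{H^1(B_4)}^2\le\rho^{-3}G(4\rho)+C\delta\rho^{-2}$. A cutoff and a Bogovskii correction give a divergence-free $\tilde\bw\in H_0^1(B_4)$ with $\tilde\bw=\bw$ in $B_3$ and $\|\tilde\bw\|_{H^1}^2\le CA$. The function $\tilde Q=\cR(\tilde\bw\otimes\tilde\bw)$ satisfies $\|\tilde Q\|_{5/3}+\|\nabla\tilde Q\|_{5/4}\le CA$ and $-\Delta\tilde Q=\sum_i\partial_i\tilde\bw\cdot\nabla\tilde w_i$. The scalar product of a divergence-free and a curl-free $L^2$ field is bounded in the Hardy space $\mathcal H^1$ by the product of their norms \cite{CLMS}, and the Riesz transforms are bounded on $\mathcal H^1$. Hence $\|\nabla^2\tilde Q\|_1\le CA$.

On the four-dimensional spheres $\partial B_r$, $1\le r\le2$, we have $H^1\subset L^4$ and $W^{2,1}\subset L^2$. Thus
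\[
\int_1^2\big\||\bw|^2+|\tilde Q|\big\|_{L^2(\partial B_r)}\dd r\le CA.
\]
By \eqref{eq:far}, $|Q_2(\rho\,\cdot)-\tilde Q|\le CA+C\delta\rho^{-2}$ in $B_2$. Undoing the dilation multiplies the integral by $\rho^3$ and proves \eqref{eq:d}.

\emph{Step 2.} Let $r\ge R$. We have $F_2\le4(J')^{1/2}d$. If $rJ'<3I$, then $J'\le3\delta r^2$, and \eqref{eq:energy} gives
\[
3J+4G\le rJ'+7\sqrt\delta\,r\,d+F_1+F_3.
\]
If $rJ'\ge3I$, this inequality is trivial. Multiply it by $r^{-4}$ and integrate over $(R,\infty)$:
\[
R^{-3}J(R)+4X(R)\le\frac\delta8+7\sqrt\delta\int_R^\infty r^{-3}d\dd r+\int_R^\infty r^{-4}(F_1+F_3)\dd r.
\]
Dyadic summation of \eqref{eq:d} bounds the first integral by $CX(R)+C\delta R^{-2}$. By \eqref{eq:Q1}, $\int_R^\infty r^{-4}F_1\le C\delta/R\le Cc_1\delta$. Splitting $B_r$ at $|y|=R$ gives
\[
F_3(r)\le Cc_1\delta\big(R^{3/2}r^{3/2}+R^3+L^2r\big),
\]
so $\int_R^\infty r^{-4}F_3\le Cc_1\delta$. For small $\delta_1$ and $c_1$ we conclude that $R^{-3}J(R)+2X(R)\le\delta/4$. Hence $I(R)\le J(R)+4R^3X(R)\le\frac12\delta R^3$.
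\end{proof}

\section{Existence of the profile}\label{sec:existence}

\subsection{Locally finite energy in dimension five}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(a)} for $n=5$]
Let $0<\delta\le\min\{\delta_0,\delta_1\}$, and choose a datum $\bb$, smooth on $\mathbb S^4$, with $\|\bu_0-\bb\|_{L^2(B_1)}^2<\delta/8$. Let $\chi$ be smooth and radial, with $\chi=0$ in $B_1$ and $\chi=1$ outside $B_2$. As in \cite[Lemma 2.1]{LZZ}, the field
\[
\bB:=\tfrac13\dv\big[\chi(y/L)(\bb\otimes y-y\otimes\bb)\big]
\]
is smooth and divergence-free, equals $\bb$ outside $B_{2L}$, and satisfies $|\nabla^j\bB|\le C_{j,\bb}(L+|y|)^{-j-1}$. Put $\Pi_B=\cR(\bB\otimes\bB)-c$, with $c$ chosen so that $\Pi_B(0)=0$.

Since $\jp y^{-3}\in L^2(\R^5)$, we have $\nabla\Pi_B\in H^j$ for all $j$, and scaling gives $\|\nabla\Pi_B\|_\infty\le C_\bb L^{-3}$. Also $\ff\in L^2$, because $y\cdot\nabla\bB+\bB$ has compact support. Fix $L$ so large that $|\bB|\le1$, $|\nabla\Pi_B|\le1$, and $|\nabla\bB|\le c_1L^2(L+|y|)^{-2}$.

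For $\bW_k=\bU_k-\bB$, Theorem~\ref{thm:LZZ} gives $G_k(r)=O(r)$ and $r^{-3}J_k(r)\to\|\bu_0^k-\bb\|_{L^2(B_1)}^2$ as $r\to\infty$. Thus $(\bB,\Pi_B)$ is a background for $(\bU_k,\Pi_k-c)$. For large $k$, Proposition~\ref{prop:five} gives $I_k(R)\le\delta R^3$ for $R\ge R_0$, with $R_0\ge100/\delta_0$ independent of $k$.

Apply this with one value of $\delta$. By Propositions~\ref{prop:inward}(i) and~\ref{prop:compact}, a subsequence converges to a smooth solution $(\bU,\Pi)$. Then, for every admissible $\delta$ and $\bb$, the same limit satisfies $\int_{B_R}|\bU-\bB|^2\le\delta R^3$ for large $R$. Rescaling gives $\limsup_{t\downarrow0}\|\bu(t)-\bb\|_{L^2(B_1)}^2\le\delta$. Letting $\delta\downarrow0$ shows that $\bu(t)\to\bu_0$ in $L^2(B_1)$.
\end{proof}

\subsection{Parabolic backgrounds}

Let $\cK_t$ be the kernel of $e^{t\Delta}\mathbb P\dv$, and for $0<\alpha<\frac12$ put $[\ba_0]_\alpha:=\sup_{0<t\le4}t^\alpha\|e^{t\Delta}\ba_0\|_\infty$.

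\begin{proposition}\label{prop:background}
Let $\gamma=0$, or let $\gamma=3$ and $n\ge6$. Let $Y=L^s(\jp x^{-\beta})$ with $1<s<\infty$ and $0\le\beta<n$. Suppose that the datum is a sum $\bu_0=\ba_0+\bw_0$ of divergence-free fields with
\begin{equation}\label{eq:splitting}
[\ba_0]_\alpha<\infty,\qquad\sup_{0<t\le1}t^{1/2}\|e^{t\Delta}\ba_0\|_Y<\infty,\qquad\bw_0\in L^2(\jp x^{-\gamma}).
\end{equation}
Then a subsequence of $\bU_k$ converges in $C^\infty_\loc$ to the velocity of a smooth solution of \eqref{eq:profile}. Moreover,
\begin{equation}\label{eq:rep}
\bU_k=e^\Delta\bu_0^k+\bZ_k-\int_0^1\cK_{1-t}*(\ba_k\otimes\ba_k)(t)\dd t,
\end{equation}
where, uniformly in $k$, $r\ge1$, and $0<t\le1$,
\begin{equation}\label{eq:repb}
\int_{B_r}|\bZ_k|^2\le Cr^\gamma,\qquad t^\alpha\|\ba_k(t)\|_\infty+t^{1/2}\|\ba_k(t)\|_Y\le C.
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1.} For $\ell\ge0$, average the splitting over dilations and rotations:
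\[
\ba_0^k:=T_k\int_{-\ell-1}^{-\ell}(\ba_0)_{e^\sigma}\dd\sigma,\qquad\bw_0^k:=T_k\int_{-\ell-1}^{-\ell}(\bw_0)_{e^\sigma}\dd\sigma.
\]
By homogeneity, $\bu_0^k=\ba_0^k+\bw_0^k$. Also $[\ba_0^k]_\alpha\le e^{-(1-2\alpha)\ell}[\ba_0]_\alpha$. Fix $\ell$ so large that Lemma~\ref{lem:mild}(i) gives a mild solution $\ba_k$ with initial value $\ba_0^k$ and pressure $\pi_k$, for which
\[
\bB_k:=\ba_k(1),\qquad\Pi_{B_k}:=\pi_k(1)-\pi_k(1,0)
\]
satisfy $|\bB_k|\le1$, $|\nabla\bB_k|\le\delta_0$, and $|\nabla\Pi_{B_k}|\le1$. Comparing $\ba_k$ with zero in Lemma~\ref{lem:mild}(ii) gives the second bound in \eqref{eq:repb}.

Let $\|\cdot\|_{(L)}$ be the norm of $L^2((L+|x|)^{-\gamma})$, $L\ge1$. Dilations with factors in a fixed compact subset of $(0,\infty)$ are bounded in this norm, uniformly in $L$. A dilation of $\bw_0^k$ only shifts the interval of integration, so for $\frac12\le\lambda<1$,
\[
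\|(\ba_0^k)_\lambda-\ba_0^k\|_{(L)}=\|(\bw_0^k)_\lambda-\bw_0^k\|_{(L)}\le C(1-\lambda)\|\bw_0\|_{(L)}.
\]
Since $\ba_k$ solves \eqref{eq:NS}, the residual is half the scaling defect, as in \cite{LZZ}:
\[
\ff_k=\partial_t\ba_k(1)+\tfrac12y\cdot\nabla\bB_k+\tfrac12\bB_k=\frac12\frac{\mathrm d}{\mathrm d\lambda}\Big|_{\lambda=1}\lambda\ba_k(\lambda^2,\lambda y).
\]
Apply Lemma~\ref{lem:mild}(ii) to $\ba_k$ and $\lambda\ba_k(\lambda^2t,\lambda x)$, and let $\lambda\uparrow1$. By \eqref{eq:weighted} and Fatou's lemma,
\begin{equation}\label{eq:fk}
\|\ff_k\|_{(L)}\le C\|\bw_0\|_{(L)}\qquad\text{uniformly in $k$ and $L$.}
\end{equation}

\emph{Step 2.} Fix $k$, and let $\bv_k$ be as in Theorem~\ref{thm:LZZ}(ii). The difference $\bv_k(0)-\ba_0^k=(\bv_k(0)-\bu_0^k)+\bw_0^k$ lies in $L^2(\jp x^{-\gamma})$. By Lemma~\ref{lem:mild}(ii), so does $\bv_k(1)-\bB_k$, and hence so does the bounded field $\bW_k=\bU_k-\bB_k$. By \eqref{eq:weighted}, $Q_1$ and $Q_2$ lie in the same space. Since $\nabla(\Pi_k-\Pi_{B_k})=\nabla(Q_1+Q_2)$, we can add a constant to $\Pi_k$ so that \eqref{eq:split} holds. Testing \eqref{eq:W} with $\eta^2\bW_k$, for a cutoff $\eta$ between $B_r$ and $B_{2r}$, gives
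\[
G_k(r)\le C_k\int_{B_{2r}}\big(|\bW_k|^2+Q_1^2+Q_2^2+|\ff_k|^2\big)\qquad(r\ge1).
\]
Thus $I_k(r)=o(r^3)$, and $I_k$ is bounded if $\gamma=0$. In particular, $(\bB_k,\Pi_{B_k})$ is a background.

\emph{Step 3.} If $\gamma=3$, then \eqref{eq:fk} with $L=\rho$ gives $\int_{B_\rho}|\ff_k|^2\le C\rho^3\|\bw_0\|_{(\rho)}^2$, and $\|\bw_0\|_{(\rho)}\to0$ as $\rho\to\infty$. Hence Proposition~\ref{prop:inward}(ii) applies with $R_0$ independent of $k$.

If $\gamma=0$, then $J'+F_1+F_2$ is integrable on $(0,\infty)$, so $r(J'+F_1+F_2)\to0$ along a sequence $r\to\infty$. Now \eqref{eq:energy} gives $3I_k(\infty)\le4\|\ff_k\|_2I_k(\infty)^{1/2}+4\delta_0I_k(\infty)$. Thus $I_k(\infty)\le C$ by \eqref{eq:fk}, and Proposition~\ref{prop:inward}(i) applies with $R_0$ independent of $k$.

In both cases Proposition~\ref{prop:compact} gives a convergent subsequence. The integral equation for $\ba_k$ gives \eqref{eq:rep} with $\bZ_k=\bW_k-e^\Delta\bw_0^k$. The first bound in \eqref{eq:repb} follows from the bounds on $I_k$ and \eqref{eq:weighted}.
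\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(a)} for $n\ge6$]
By Lemma~\ref{lem:split}(i), Proposition~\ref{prop:background} applies with $\gamma=3$, $\alpha=\frac14$, and $Y=L^3(\jp x^{5/2-n})$. In $L^2(\jp x^{5/2-n})$, the norm of $\ba_k\otimes\ba_k$ is at most $\|\ba_k\|_\infty^{1/2}\|\ba_k\|_Y^{3/2}\le Ct^{-7/8}$. By \eqref{eq:weighted}, the integral in \eqref{eq:rep} is bounded in this space. Since $3\le n-\frac52$, the limit satisfies
\[
\int_{B_r}|\bU-e^\Delta\bu_0|^2\le Cr^{n-5/2}\qquad(r\ge1).
\]
Equivalently, $\|\bu(t)-e^{t\Delta}\bu_0\|_{L^2(B_1)}^2\le Ct^{1/4}$ for $t\le1$. As $\bu_0\in L^2(\jp x^{1-n})$, we also have $e^{t\Delta}\bu_0\to\bu_0$ in $L^2_\loc$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(c)}]
By Lemma~\ref{lem:split}(ii), Proposition~\ref{prop:background} applies with $\gamma=0$ and $Y=L^q$. The integral in \eqref{eq:rep} equals $\mathbb P\dv\bF_k$, where $\bF_k=\int_0^1e^{(1-t)\Delta}(\ba_k\otimes\ba_k)\dd t$ is bounded in $L^q$ because $\alpha+\frac12<1$. Taking weak limits, we get $\bU=e^\Delta\bu_0+\bZ-\mathbb P\dv\bF$ with $\bZ\in L^2$ and $\bF\in L^q$. With $\lambda=t^{-1/2}$,
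\[
\bu(t)-e^{t\Delta}\bu_0=\bZ_\lambda-\mathbb P\dv\big(\bF(\lambda\,\cdot)\big).
\]
As $t\downarrow0$, $\bZ_\lambda\to0$ in $L^2$ and $\bF(\lambda\,\cdot)\to0$ in $L^q$. Hence $\bu(t)\to\bu_0$ as tempered distributions.
\end{proof}

\section{Solutions with zero initial datum}\label{sec:zero}

\subsection{Rigidity in dimension five}

\begin{proof}[Proof of Theorem~\ref{thm:zero}\textup{(i)}]
Take $\bB=0$, so that $\bW=\bU$. After rescaling, \eqref{eq:zero} says that $J(r)=o(r^3)$ and $\int_1^\infty r^{-4}G\dd r<\infty$. The field
\[
\mathbf h:=\nabla(\Pi-Q_2)=\Delta\bU+\tfrac12y\cdot\nabla\bU+\tfrac12\bU-\dv(\bU\otimes\bU)-\nabla Q_2
\]
is harmonic. Average it against a radial mollifier of radius $\lambda$ centered at any point $z$, and move all operators onto the mollifier. The bound on $J$ gives $\mathbf h(z)=O(\lambda^{-1})$ as $\lambda\to\infty$. Thus $\mathbf h=0$, and $(0,0)$ is a background once a constant is subtracted from $\Pi$. Proposition~\ref{prop:five} applies with $L=1$, $R_0=1/c_1$, and every $\delta\le\delta_1$. Letting $\delta\downarrow0$ gives $\bU\equiv0$.
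\end{proof}

\subsection{A nontrivial solution in higher dimensions}

For $\mu\ge0$ and $a>0$ consider
\begin{equation}\label{eq:ode}
F''+\Big(\frac4\rho+\frac{\mu\rho}2-v\Big)F'+\mu F+F^2=0,\qquad v(\rho)=\rho^{-4}\int_0^\rho s^4F(s)\dd s,
\end{equation}
with $F(0)=a$ and $F'(0)=0$. With $h(\rho)=\int_0^\rho(\mu s/2-v)\dd s$, the equation reads
\[
(\rho^4e^hF')'=-\rho^4e^h(\mu F+F^2).
\]
Integrating twice and applying the contraction principle gives a unique local $C^2$ solution, which depends continuously on $(a,\mu)$. The same formula shows that $F'<0$ for $\rho>0$ up to and including the first zero of $F$, and that the solution continues as long as it is positive. In particular, having a zero is an open condition on $(a,\mu)$.

\begin{lemma}\label{lem:ode}
For $\mu=1$ and some $a>0$, the solution of \eqref{eq:ode} is positive on $[0,\infty)$ and satisfies $F+|F'|+v\le C\jp\rho^{-4}$.
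\end{lemma}

\begin{proof}
\emph{Step 1.} We show that the solution with $\mu=0$ and $a=1$ has a zero. Suppose it is positive, and put $m=\rho^4v$. Then $-\rho^4F'\ge\int_0^\rho s^4F^2\ge\rho^5F^2/5$, so $F\le10\rho^{-2}$ and $m\le C\rho^3$. Define
\[
P:=\rho^5\big(\tfrac12F'^2+\tfrac13F^3\big)+\tfrac32\rho^4FF'+\tfrac14mF^2.
\]
By \eqref{eq:ode} and $m'=\rho^4F$,
\[
P'=\tfrac5{12}\rho^4F^3+m\big(\rho F'^2+2FF'\big)\ge\tfrac5{12}\rho^4F^3-\rho^{-1}mF^2.
\]
Since $\rho^{-5}m=\int_0^1F(\rho s)s^4\dd s$, Minkowski's inequality gives $\|\rho^{-5}m\|\le\frac3{10}\|F\|$ in $L^3(\rho^4\dd\rho)$. By H\"older's inequality, $\int_0^\infty\rho^{-1}mF^2\le\frac3{10}\int_0^\infty\rho^4F^3<\infty$. The mean value theorem provides a sequence $\rho\to\infty$ along which $|F'|\le C\rho^{-3}$, and hence $P\to0$. As $P(0)=0$, we obtain $0\ge\frac7{60}\int_0^\infty\rho^4F^3$, a contradiction.

\emph{Step 2.} Now let $\mu=1$. Differentiation verifies that
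\begin{equation}\label{eq:mass}
\rho^4\Big(F'+\big(\tfrac\rho2-v\big)F\Big)=\Gamma(\rho):=\int_0^\rho\big(\tfrac32F-2F^2\big)s^4\dd s.
\end{equation}
Let $\mathcal N$ be the open set of $a$ for which $F$ has a zero. The function $a^{-1}F(\rho/\sqrt a)$ solves \eqref{eq:ode} with $\mu=1/a$ and initial value $1$. By Step 1, $\mathcal N$ contains all large $a$.

Let $\mathcal P$ be the set of $a$ for which, for some $\rho$, $F>0$ on $[0,\rho]$ and $\Gamma(\rho)>0$. It is open and contains $(0,\frac34)$. At such a point $\rho$ we have $F<\frac34$, so $\Gamma$ keeps increasing while $F>0$. At a first zero, \eqref{eq:mass} would give $F'>0$, which is impossible. Thus $\mathcal P\cap\mathcal N=\emptyset$. By connectedness, some $a>0$ lies in neither set. For this $a$ we have $F>0$ and $\Gamma\le0$ on $[0,\infty)$.

\emph{Step 3.} The function $F$ decreases to a limit $F_\infty\ge0$. For $\rho\ge3$, the function $g=-F'>0$ satisfies $g'\ge F_\infty-\rho g$, so $g\ge F_\infty/(2\rho)$ for large $\rho$. Since $g$ is integrable, $F_\infty=0$. Then $v=o(\rho)$, and \eqref{eq:mass} gives $F'\le-\rho F/4$ for large $\rho$. Hence $F\le Ce^{-\rho^2/8}$, $v=O(\rho^{-4})$, and $\Gamma$ is bounded. Finally, \eqref{eq:mass} gives $F'=O(\rho^{-4})$.
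\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:zero}\textup{(ii)}]
Write $y=(y',y_6,y'')\in\R^5\times\R\times\R^{n-6}$ and $\rho=|y'|$. With $F$ and $v$ from Lemma~\ref{lem:ode}, set
\[
\bU:=\big(v\,y'/\rho,\ -Fy_6,\ 0\big),\qquad\Pi:=F+\tfrac12\rho v-\tfrac12v^2.
\]
The first five components of $\bU$ form the gradient of a radial function $\psi(y')$ with $\Delta\psi=F$, so $\dv\bU=0$. Elliptic regularity for this equation and \eqref{eq:ode} shows that $\psi$ and $F$ are smooth on $\R^5$. The first five momentum equations in \eqref{eq:profile} read
\[
\nabla_{y'}\big(-\Delta\psi-\tfrac12y'\cdot\nabla\psi+\tfrac12|\nabla\psi|^2+\Pi\big)=0,
\]
which holds by the choice of $\Pi$. The sixth is $y_6$ times \eqref{eq:ode}, and the others are trivial.

By Lemma~\ref{lem:ode}, $\Pi$ is bounded and $|\bU|+|\nabla\bU|\le C\jp{y_6}\jp{y'}^{-4}$. Thus $\int_{B_r}(|\bU|^2+|\nabla\bU|^2)\le Cr^{n-3}$ for $r\ge1$. For $t\le1$ this gives $\|\bu(t)\|_{L^2(B_1)}^2\le Ct^{1/2}$ and $\|\nabla\bu(t)\|_{L^2(B_1)}^2\le Ct^{-1/2}$, which proves \eqref{eq:zero}.
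\end{proof}

For $n=6$, the energy of this profile in $B_R$ is comparable to $R^3$, and $\Phi(0,y_6)=a+\frac12(a+a^2)y_6^2$. It therefore has exactly the two growth rates used in Section~\ref{sec:inward}.

\begin{remark}\label{rem:singular}
The same ansatz gives a singular profile. Let $n\ge8$, $y=(y',y_n)$, $\rho=|y'|$, and $\kappa=2(n-3)(n-5)/(n-1)$. Set
\[
\bU=\frac\kappa{\rho^2}\Big(\frac{y'}{n-3},\,-y_n\Big),\qquad\Pi=\frac\kappa{\rho^2}-\frac{\kappa^2}{2(n-3)^2\rho^2}.
\]
This pair solves the stationary Navier--Stokes system for $\rho>0$: the first $n-1$ equations hold as above, and the last reduces to $-2(n-5)+\kappa\frac{n-1}{n-3}=0$. Locally, $|\nabla\bU|\le C\rho^{-3}$ and $|\bU|^2+|\Pi|\le C\rho^{-4}$. Hence $\bU\in H^1_\loc(\R^n)$, and cutting off test functions at distance $\tau$ from the axis produces errors $O(\tau^{n-6})$. So $\bU$ is a locally unbounded weak stationary solution in $\R^n$. Being $(-1)$-homogeneous, it also solves \eqref{eq:profile} weakly.
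\end{remark}

\appendix

\section{Mild solutions and splitting of the data}\label{app}

Let $Y=L^s((L+|x|)^{-\beta})$ with $1<s<\infty$, $0\le\beta<n$, and $L\ge1$. The weight belongs to the Muckenhoupt class $A_1$, with a constant independent of $L$ by scaling. Hence the maximal operator $\mathcal M$ and the Riesz transforms are bounded on $Y$ \cite[Chapter V]{Stein}. The classical estimate $|\cK_t(x)|\le C(|x|+\sqrt t)^{-n-1}$ (see \cite[Lemma A.1]{LZZ}) gives $|\cK_t*\bF|\le Ct^{-1/2}\mathcal M\bF$. Therefore, uniformly in $L$ and $t$,
\begin{equation}\label{eq:weighted}
\|\cR\bF\|_Y+\|e^{t\Delta}\bF\|_Y+t^{1/2}\|\cK_t*\bF\|_Y\le C\|\bF\|_Y.
\end{equation}
The last two terms obey the same bound in $L^\infty$. A mild solution with initial value $\ba_0$ is a solution of
\[
\ba(t)=e^{t\Delta}\ba_0-\int_0^t\cK_{t-\tau}*(\ba\otimes\ba)(\tau)\dd\tau.
\]

\begin{lemma}\label{lem:mild}
Let $0<\alpha<\frac12$.
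\begin{enumerate}
\item[\textup{(i)}] If $\dv\ba_0=0$ and $\kappa=[\ba_0]_\alpha$ is small in terms of $n$ and $\alpha$, there is a mild solution on $(0,4]$ with $t^\alpha\|\ba(t)\|_\infty\le2\kappa$. It is smooth for $t>0$, solves \eqref{eq:NS} with $\nabla\pi=\nabla\cR(\ba\otimes\ba)$, and satisfies $\|\nabla\ba(1)\|_\infty+\|\nabla\pi(1)\|_\infty\le C\kappa$.
\item[\textup{(ii)}] If $\ba,\bb$ are mild solutions on $(0,1]$ with $t^\alpha(\|\ba(t)\|_\infty+\|\bb(t)\|_\infty)\le K$, then
\[
\sup_{0<t\le1}t^{1/2}\|\ba(t)-\bb(t)\|_Y\le C_{n,\alpha,K,s,\beta}\sup_{0<t\le1}t^{1/2}\|e^{t\Delta}(\ba_0-\bb_0)\|_Y.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Since $\int_0^t(t-\tau)^{-1/2}\tau^{-2\alpha}\dd\tau\le C_\alpha t^{-\alpha}$ for $t\le4$, the contraction principle gives the solution. A bounded mild solution $\bv$ is smooth for positive times, and $t^{j/2+l}\|\nabla^j\partial_t^l\bv(t)\|_\infty\le C_{j,l}\|\bv(0)\|_\infty$ for $t\le c_{j,l}\|\bv(0)\|_\infty^{-2}$ \cite[Proposition 4.1]{KNSS}. Apply this from time $\frac12$, and bound $\nabla\pi(1)$ by the equation.

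(ii) The difference $\mathbf d=\ba-\bb$ solves $\mathbf d=e^{t\Delta}(\ba_0-\bb_0)+S\mathbf d$, where
\[
S\mathbf d(t):=-\int_0^t\cK_{t-\tau}*(\ba\otimes\mathbf d+\mathbf d\otimes\bb)(\tau)\dd\tau.
\]
Let $\theta=\frac12-\alpha$, and let $X$ be $Y$ or $L^\infty$. If $\|\mathbf g(t)\|_X\le t^{j\theta-1/2}$, then $\|S\mathbf g(t)\|_X\le CK\beta_jt^{(j+1)\theta-1/2}$, where
\[
\beta_j:=\int_0^1(1-\tau)^{-1/2}\tau^{(j+1)\theta-1}\dd\tau\longrightarrow0\qquad(j\to\infty).
\]
So the operator norms of $S^j$ with respect to $\sup_tt^{1/2}\|\cdot\|_X$ are summable. The case $X=L^\infty$ shows that $\mathbf d=\sum_jS^je^{t\Delta}(\ba_0-\bb_0)$, and the case $X=Y$ gives the estimate.
\end{proof}

The first splitting below uses Lipschitz truncation \cite{AF}. The second is of the type used in \cite{AB}.

\begin{lemma}\label{lem:split}
A datum $\bu_0$ has a divergence-free splitting satisfying \eqref{eq:splitting} in each of the following cases:
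\begin{enumerate}
\item[\textup{(i)}] $n\ge6$ and $\bu_0|_{\Sp}\in L^{n-3}$, with $\gamma=3$, $\alpha=\frac14$, and $Y=L^3(\jp x^{5/2-n})$;
\item[\textup{(ii)}] $\bu_0\in\dot B^{-1+n/q}_{q,\infty}$ and $n<q<\infty$, with $\gamma=0$, some $\alpha\in(0,\frac12)$, and $Y=L^q$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have $\bu_0\in L^{n-3}(\jp x^{1-n})$. On this space $\mathcal M$ and the Riesz transforms are bounded and commute with dilations. The relations
\[
\partial_lA_{ij}=\cR_l\big(\cR_i(\bu_0)_j-\cR_j(\bu_0)_i\big)
\]
prescribe curl-free fields, so they define an antisymmetric tensor $\bA\in W^{1,n-3}_\loc$, and $\dv\bA=\bu_0$. The function $g=\mathcal M|\nabla\bA|$ is $(-1)$-homogeneous and locally in $L^{n-3}$. Thus $g(r\omega)=\tau(\omega)/r$ with $\tau\in L^{n-3}(\Sp)$.

Outside a null set, $|\bA(x)-\bA(x')|\le C|x-x'|(g(x)+g(x'))$. Extend the entries above the diagonal from $\{g\le1\}$ to Lipschitz functions on $\R^n$. This gives an antisymmetric $\tilde\bA$ with $|\nabla\tilde\bA|\le C$ and $\nabla\tilde\bA=\nabla\bA$ almost everywhere on $\{g\le1\}$. The fields $\ba_0=\dv\tilde\bA$ and $\bw_0=\bu_0-\ba_0$ are divergence-free, and
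\[
|\ba_0|\le C\min\{1,g\},\qquad|\bw_0|\le Cg\mathbf 1_{\{g>1\}}.
\]
Since $\tau\in L^3$, we have $\ba_0\in L^\infty\cap Y$. Moreover,
\[
\int_{\R^n}\frac{|\bw_0|^2}{|x|^3}\dd x\le C\int_{\Sp}\tau^2\int_0^{\tau}r^{n-6}\dd r\dd\omega\le C\int_{\Sp}\tau^{n-3}\dd\omega<\infty.
\]

(ii) The Littlewood--Paley blocks satisfy $\|\dot\Delta_j\bu_0\|_q\le C2^{j(1-n/q)}$. Choose $\alpha$ with $\frac{q-n}{q-2}<2\alpha<1$. For $j\ge0$ write $\dot\Delta_j\bu_0=\bb_j+\mathbf c_j$, where $\bb_j$ is the part on the set $\{|\dot\Delta_j\bu_0|\le4^{\alpha j}\}$. Then $\|\mathbf c_j\|_2^2\le C2^{j(q-n-2\alpha(q-2))}$, which decays geometrically. With $\tilde\Delta_j=\dot\Delta_{j-1}+\dot\Delta_j+\dot\Delta_{j+1}$, set
\[
\bw_0=\sum_{j\ge0}\mathbb P\tilde\Delta_j\mathbf c_j\in L^2,\qquad\ba_0=\sum_{j<0}\dot\Delta_j\bu_0+\sum_{j\ge0}\mathbb P\tilde\Delta_j\bb_j.
\]
The sum over $j<0$ lies in $L^q\cap L^\infty$. The operator $e^{t\Delta}\mathbb P\tilde\Delta_j$ has norm at most $Ce^{-c4^jt}$ on $L^q$ and on $L^\infty$. Hence $\|e^{t\Delta}\ba_0\|_\infty\le Ct^{-\alpha}$ and $\|e^{t\Delta}\ba_0\|_q\le Ct^{-(1-n/q)/2}$ for $t\le4$.
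\end{proof}

\end{document}
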